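# Nonlinear eigenvalues, multiway Cheeger constants and soft potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the $k$-th variational eigenvalue $\lambda_k$ of the $p$-Laplacian of a finite reversible Markov chain with the smallest principal Dirichlet eigenvalue that $k$ disjoint sets can all achieve. For every $1\le p<\infty$ the two agree up to a factor $C_p(\ln(k+1))^{\max(1,p/2)}$. For $1\le p<2$ this gives the higher-order Cheeger inequality $h_k^p\le C\ln(k+1)\,\lambda_k$, with no assumption on nodal domains. In particular, the $k$-th eigenvalue of the $1$-Laplacian determines the $k$-way Cheeger constant up to a logarithmic factor. These results follow from a Poincaré inequality under $k-1$ linear constraints, whose dependence on $k$ is optimal for every $p$. The constraints are averages against softened quasi-stationary states.

## 1. Multiway isoperimetry after Miclo

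### 1.1. Traps and eigenvalues

There are three usual ways of saying that a reversible Markov chain has $k$ traps:

- (a) there are $k$ disjoint sets with small boundary;
- (b) there are $k$ disjoint sets with small principal Dirichlet eigenvalue;
- (c) the generator has $k$ small eigenvalues.

They are measured by three numbers $h_k$, $\Lambda_k$ and $\lambda_k$, defined in Section 2. Test functions lead from (a) to (b) and from (b) to (c). Miclo [5] conjectured that one can go back with a loss depending only on $k$.

The same question arises when the Dirichlet form is replaced by the energy $\sum c(x,y)|f(x)-f(y)|^p$. The eigenvalues are then the min-max eigenvalues of the $p$-Laplacian. Values of $p$ close to $1$ are of special interest in clustering, because $\lambda_2$ lies between multiples of $h_2^p$ and $h_2$ [3, 7]. The square root in Cheeger's inequality thus disappears at $p=1$.

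We show that this remains true for all $k$, up to a logarithm, and that (b) and (c) are equivalent in the same sense for all $p$.

### 1.2. A short review

For $p=2$, Lee, Oveis Gharan and Trevisan [9] proved Miclo's conjecture in the forms $h_k\le Ck^2\sqrt{\lambda_k}$ and $\Lambda_k\le Ck^6\lambda_k$. They, and independently Louis, Raghavendra, Tetali and Vempala [8], obtained the factor $\sqrt{\ln k}$ for a fixed fraction of the $k$ sets. Li [18] recently proved the optimal bound $h_k\le C\sqrt{\lambda_k\ln(k+1)}$. We claim no new statement for $p=2$.

The proofs in [8, 9] embed the state space by means of $k$ orthonormal eigenfunctions. For $p\ne2$, a small $\lambda_k$ provides no linear space of test functions, only a symmetric set of genus $k$. Tudisco and Hein [14] bounded $\lambda_k$ below by a multiple of $h_m^p$, where $m$ is the number of strong nodal domains of a $k$-th eigenfunction; see also [13] for $p=1$. But $m$ may equal $2$, however large $k$ is.

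Zhang [15] proved that, for the normalized $p$-Laplacian, $p(2\lambda_k)^{1/p}$ is nondecreasing and $2^{-p}\lambda_k$ is nonincreasing in $p$. Combined with [18], this gives

$$h_k^p\le C_p(\ln(k+1))^{p/2}\lambda_k\quad(p\ge2),\qquad\quad h_k^2\le C\ln(k+1)\,\lambda_k\quad(p\le2).\tag{1.1}$$

For $p<2$ the second bound has the wrong power of $h_k$, so it loses the advantage of taking $p$ small. Neither bound compares $\Lambda_k$ with $\lambda_k$ linearly. We refer to [17] for a survey.

The closest work on the combinatorial side is that of Oveis Gharan and Trevisan [11]. They partition a graph into fewer than $k$ parts of inner conductance at least a multiple of $h_k/k^2$. Applying the Borsuk–Ulam theorem to the medians on these parts is a natural route to the factor $k^2$ at $p=1$, although we have not seen it written. To our knowledge, no logarithmic bound with the right power of $h_k$ was known for $p<2$, and no bound $\Lambda_k\le C(k,p)\lambda_k$ on general graphs was known for $p\notin\{1,2\}$.

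### 1.3. Guiding ideas

Our starting point is the work of Bianchi and Gaudillière [12] on metastability. They replace absorption on a set by killing at a finite rate. This produces *soft measures*, which interpolate between a flat measure and a quasi-stationary one. It also produces a global Poincaré inequality, because a killing term of finite rate can be absorbed by rough local Poincaré inequalities. We use this mechanism, though none of their theorems.

In [12] the sets are given, and local relaxation is a hypothesis. Here both must be constructed. We show that a set which relaxes slowly contains two disjoint sets whose exit rates are only slightly larger than its own. If this can be repeated for $\log_2k$ generations, we obtain $k$ traps. Otherwise we meet a state that relaxes quickly. We then add a killing term on that state and start again in the rest of the space.

Several ingredients are classical. Recursive cutting appears in [4, 11], and averaging over truncation levels goes back to Maz'ya [2]. Inequality (2.5) below is a one-sided form of the ground state representation for the $p$-Laplacian [6, 16].

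### 1.4. One new object

The ground state of a set is cheap to split. However, it may have high peaks that carry almost no mass, so the local inequalities weighted by several ground states cannot be added. A flat weight has the opposite qualities.

Our *soft potentials* interpolate between the two. They minimize a slightly inhomogeneous Rayleigh quotient among functions with values in $[0,1]$. We use them at two values of the interpolation parameter. One gives the optimal power of $\ln k$, and the other gives exactly $k$ sets.

## 2. Setting and results

### 2.1. Four spectra and the main inequality

Let $\mathcal X$ be a finite set, $\mu$ a measure on $\mathcal X$ with full support, and $c(x,y)=c(y,x)\ge0$ a family of conductances. Fix $p\in[1,\infty)$ and put

$$\alpha=\max(1,p/2).$$

For an unordered pair $e=\{x,y\}$ of distinct points, write $|\nabla f|=|f(x)-f(y)|$ and $\bar f=\max(f(x),f(y))$. Set

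$$\mathcal D(f)=\sum_e c\,|\nabla f|^p,\qquad \|f\|^p=\sum_x\mu(x)|f(x)|^p .$$

The principal Dirichlet eigenvalue of $S\subset\mathcal X$ is

$$\phi(S)=\min\left\{\frac{\mathcal D(f)}{\|f\|^p}: f\neq0,\ \operatorname{supp}f\subset S\right\},\qquad\phi(\emptyset)=+\infty .$$

The minimum is attained at a nonnegative function. For $p=2$, it is the quasi-stationary exit rate from $S$ of the chain with jump rates $c(x,y)/\mu(x)$.

For $1\le k\le|\mathcal X|$ define

$$h_k=\min\max_{i\le k}\frac{\sum_{x\in S_i,\,y\notin S_i}c(x,y)}{\mu(S_i)},\qquad \Lambda_k=\min\max_{i\le k}\phi(S_i),$$

where the minima run over disjoint nonempty sets $S_1,\dots,S_k$.

The genus of a compact symmetric subset $A$ of $\{\|f\|=1\}$ is the least $m$ for which there is an odd continuous map $A\to\mathbb R^m\setminus\{0\}$. The $k$-th variational eigenvalue of the $p$-Laplacian and the best Poincaré constant under $k-1$ linear constraints are

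$$\lambda_k=\inf_{\operatorname{genus}(A)\ge k}\ \max_{f\in A}\mathcal D(f),\qquad \gamma_k=\sup_{\operatorname{codim}E<k}\ \min_{f\in E\setminus\{0\}}\frac{\mathcal D(f)}{\|f\|^p}.$$

Throughout, $C,C_0,C_1,\dots$ are positive constants that depend only on $p$ and stay bounded for $p\in[1,2]$. The unnumbered one may change from line to line.

**Theorem 2.1 (Higher-order Poincaré inequality).** *There are probability measures $\nu_1,\dots,\nu_m$ on $\mathcal X$, with $m<k$, such that*

$$\Lambda_k\|f\|^p\le C(\ln(k+1))^{\alpha}\,\mathcal D(f)\qquad\text{whenever }\nu_1(f)=\dots=\nu_m(f)=0.\tag{2.1}$$

*Consequently,*

$$\frac{\Lambda_k}{C(\ln(k+1))^{\alpha}}\le\gamma_k\le\lambda_k\le2^{p-1}\Lambda_k.\tag{2.2}$$

*Proof.* See Section 5.3.

**Corollary 2.2 (Higher-order Cheeger inequality).** *Assume that $\sum_yc(x,y)\le\mu(x)$ for all $x$. Then*

$$\frac{h_k^p}{C(\ln(k+1))^{\alpha}}\le\lambda_k\le2^{p-1}h_k.\tag{2.3}$$

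*In particular, for the $1$-Laplacian, $\lambda_k\le h_k\le C\ln(k+1)\,\lambda_k$.*

*Proof.* See Section 5.4.

**Proposition 2.3 (Optimality).** *For each $k\ge8$ there is a chain with $\sum_yc(x,y)\le\mu(x)$ such that, for every $p$,*

$$h_k\ge\tfrac12,\qquad\Lambda_k\ge(2p)^{-p},\qquad\lambda_k\le C(\ln k)^{-p/2},\qquad\gamma_k\le C(\ln k)^{-\alpha}.$$

*Proof.* See Section 6.

*Remarks.*

i) The power $\alpha$ in (2.1) is therefore optimal for every $p$. In the comparison of $\Lambda_k$ with $\lambda_k$ it is optimal for $p\ge2$. For $p<2$ the best power in that comparison lies between $p/2$ and $1$, and we have not determined it.

ii) For $p\ge2$, Corollary 2.2 recovers (1.1). For $p<2$ it replaces $h_k^2$ by $h_k^p$, which is the right power already for $k=2$ on a long path.

iii) The upper bound in (2.2) is proved with a $k$-dimensional linear space. Hence (2.2) also holds for any min-max sequence whose admissible sets have genus at least $k$ and include the spheres of such spaces.

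### 2.2. Soft potentials and soft measures

Let $C_0\ge2$ be the constant in Lemma 3.1 below. For $\delta\in(0,1/2]$ put

$$H_\delta=\big((p+1)C_0\delta^{-\alpha}\big)^{1/p},\qquad\eta_\delta=\frac{\delta}{H_\delta},\qquad\theta_\delta=\tfrac12e^{-12H_\delta},\tag{2.4}$$

and $M_\delta(\psi)=\sum_x\mu(x)\psi(x)^{p+\eta_\delta}$. Note that $H_\delta\ge1$, so $\eta_\delta\le\delta$.

**Definition 2.4.** For nonempty $S$, let

$$\phi_\delta(S)=\min\left\{\frac{\mathcal D(\psi)}{M_\delta(\psi)}:\ \psi:\mathcal X\to[0,1],\ \psi\ne0,\ \operatorname{supp}\psi\subset S\right\}.$$

Dividing $\psi$ by its maximum does not increase the quotient, so there is a minimizer with $\max\psi=1$. We fix one and call it the *$\delta$-soft potential* of $S$. If $\phi(S)=0$, we choose the indicator of a connected component of $\mathcal X$ contained in $S$. We write $\phi_*$, $M_*$ and $\theta_*$ when $\delta=1/2$.

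With any nonzero $\psi:\mathcal X\to[0,1]$ we associate a *soft measure* and a local energy,

$$\nu_\psi(x)=\frac{\mu(x)\psi(x)^p}{\|\psi\|^p},\qquad\mathcal D_\psi(f)=\sum_ec\,\bar\psi^{\,p}|\nabla f|^p .$$

We call $\psi$ a *$\kappa$-subsolution* if, for all $g\ge0$ and all $\sigma\in(0,1/2]$,

$$(1-\sigma)\,\mathcal D(\psi g)\le\kappa\|\psi g\|^p+C_0\sigma^{1-\alpha}\,\mathcal D_\psi(g).\tag{2.5}$$

This property is preserved when $\kappa$ increases.

**Proposition 2.5.** *Let $\psi$ be the $\delta$-soft potential of $S$. Then*

i) *$\phi(S)\le\phi_\delta(S)\le e^{6\delta}\phi(S)$;*

ii) *$\psi$ is a $(1+\delta)\phi_\delta(S)$-subsolution;*

iii) *$\phi(\{\psi>\theta_\delta\})\le C_1\phi_\delta(S)$, where $C_1=22\cdot2^p$.*

*Proof.* See Section 3.2.

*Remark.* For $p=2$, the Euler–Lagrange conditions say that $\psi$ is a quasi-stationary density for the chain that is absorbed outside $\operatorname{supp}\psi$ and killed inside it at a rate of at most $(1+\delta)\phi_\delta(S)$. This finite killing removes the peaks of the ground state.

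### 2.3. Local relaxation or many traps

The *local gap* of $\psi$ is

$$\gamma(\psi)=\inf\left\{\frac{\mathcal D_\psi(f)}{\|\psi f\|^p}:\ f\ge0,\ \psi f\neq0,\ \nu_\psi(f>0)\le\tfrac12\right\},$$

with $\inf\emptyset=+\infty$.

**Proposition 2.6 (Two alternatives).** *There are constants $C_2,C_3\ge1$ with the following property. Let $a>0$, let $\phi(S)\le a$, and let $L,J\ge2$ be integers.*

i) *Either $S$ contains $2^L$ disjoint sets with $\phi\le e^{10}a$, or it contains a set $S'$ with $\phi(S')\le e^{10}a$ whose $(1/L)$-soft potential has local gap at least $a/(C_2L^\alpha)$.*

ii) *Either $S$ contains $2^J$ disjoint sets with $\phi\le C_3a$, or it contains a set $S'$ with $\phi_*(S')\le C_3a$ whose $(1/2)$-soft potential has local gap at least $a/J^p$.*

*Proof.* See Section 4.

*Remark.* Part i) has the better exponent. Part ii) produces a potential whose threshold $\theta_*$ does not depend on the number of generations.

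### 2.4. From local to global relaxation

The next statement plays the role of the Poincaré inequality of [12].

**Proposition 2.7.** *Let $\psi_1,\dots,\psi_m$ be $\kappa$-subsolutions with local gaps at least $\varepsilon>0$. Suppose that $W=\sum_i\psi_i^p$ satisfies $W\le2$ and $\phi(\{W<\theta_*^p\})\ge a>0$. If $\nu_{\psi_i}(f)=0$ for all $i$, then*

$$a\|f\|^p\le C\left(1+\frac{a+\kappa}{\varepsilon}\right)\mathcal D(f).$$

*Proof.* See Section 5.1.

To bound the number of potentials, we need to separate overlapping sets.

**Lemma 2.8.** *Let $a>0$, and let $B_1,\dots,B_n$ satisfy $\phi(B_j)\le a$. If no point lies in more than $N$ of them, then their union contains at least $n/(8N)$ disjoint sets with $\phi\le2^{p+3}a$.*

*Proof.* See Section 5.2.

In summary, Proposition 2.6 supplies soft potentials with large local gap until the remaining region has a large exit rate. Proposition 2.7 then gives a Poincaré inequality with one constraint per potential. Proposition 2.5 and Lemma 2.8 show that there are at least as many disjoint traps as constraints.

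## 3. Working with soft potentials

### 3.1. Two elementary estimates

We use the convention $0^0=1$ when $p=1$.

**Lemma 3.1.** *There is $C_0\ge2$ such that, for $\xi\ge0$, $\zeta\in\mathbb R$ and $\sigma\in(0,1/2]$,*

$$(1-\sigma)|\xi+\zeta|^p\le\xi^p+p\xi^{p-1}\zeta+C_0\sigma^{1-\alpha}|\zeta|^p.$$

*Proof.* Let $R=|\xi+\zeta|^p-\xi^p-p\xi^{p-1}\zeta$.

Suppose $p\le2$. Let $j(s)=s^{p-1}$ for $s\ge0$ and $j(s)=-|s|^{p-1}$ for $s<0$. Then $|j(s)-j(t)|\le2|s-t|^{p-1}$, so

$$R=p\int_0^\zeta\big(j(\xi+s)-j(\xi)\big)\,ds\le2|\zeta|^p.$$

Suppose $p>2$. Taylor's formula gives $R\le C\zeta^2|\xi+\zeta|^{p-2}+C|\zeta|^p$. The first term is at most $\sigma|\xi+\zeta|^p$ if $C\zeta^2\le\sigma|\xi+\zeta|^2$. Otherwise it is at most $C^{p/2}\sigma^{1-p/2}|\zeta|^p$. ∎

From now on, $\omega$ is the measure $pt^{p-1}dt$ on $(0,\infty)$, and $\mathbb R^d$ carries the $\ell^p$ norm.

**Lemma 3.2.** *If $F:[0,\infty)\to\mathbb R^d$ is Lipschitz and $u,v\ge0$, then*

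$$\int|F(u/t)-F(v/t)|^p\,\omega(dt)\le p\,|u-v|^p\int_0^\infty|F'(r)|^p\,\frac{dr}r.$$

*Proof.* Write $F(u/t)-F(v/t)=\int_v^ut^{-1}F'(s/t)\,ds$. For every $s>0$,

$$\int|t^{-1}F'(s/t)|^p\,\omega(dt)=p\int_0^\infty|F'(r)|^p\,\frac{dr}r .$$

Minkowski's integral inequality concludes the proof. ∎

### 3.2. Proof of Proposition 2.5

We drop the index $\delta$ from $H$, $\eta$, $\theta$ and $M$.

*Proof of i).* The first inequality follows from $M(\psi)\le\|\psi\|^p$.

For the second, let $u\ge0$ attain $\phi(S)$, with $\|u\|=1$. Let $\chi(s)=(1-|s+H|/H)_+$, which is supported on $[-2H,0]$, and put $F(r)=r\chi(\ln r)$, $F(0)=0$. Each function $F(u/t)$ takes values in $[0,1]$ and vanishes outside $S$. Hence

$$\phi_\delta(S)\,M(F(u/t))\le\mathcal D(F(u/t)).$$

Integrate against $\omega$, apply Lemma 3.2 on each edge, and substitute $r=e^s$. This gives

$$\phi_\delta(S)\int e^{\eta s}\chi(s)^{p+\eta}\,ds\le\phi(S)\int|\chi+\chi'|^p\,ds.\tag{3.1}$$

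Since $\eta H=\delta$, the integral on the left is at least $e^{-2\delta}\,2H/(p+1+\eta)$.

On the right we use Lemma 3.1 with $\sigma=\delta$, together with $\int\chi^{p-1}\chi'=0$. By the choice of $H$,

$$(1-\delta)\int|\chi+\chi'|^p\le\frac{2H}{p+1}+2C_0\delta^{1-\alpha}H^{1-p}=\frac{2H}{p+1}(1+\delta).$$

Thus $\phi_\delta(S)\le e^{2\delta}(1+\delta)^2(1-\delta)^{-1}\phi(S)\le e^{6\delta}\phi(S)$.

*Proof of ii).* Fix $g\ge0$. For small $t\ge0$, the function $\psi_t=\psi(1-tg^p)$ is admissible in Definition 2.4. So $\mathcal D(\psi_t)-\phi_\delta(S)M(\psi_t)$ is nonnegative, and it vanishes at $t=0$. On each edge let

$$T=-\frac1p\,\frac d{dt}\Big|_{t=0^+}|\nabla\psi_t|^p .$$

Taking the right derivative at $0$, we get

$$\sum_ec\,T\le\Big(1+\frac\eta p\Big)\phi_\delta(S)\sum_x\mu\,\psi^{p+\eta}g^p\le(1+\delta)\phi_\delta(S)\|\psi g\|^p .$$

It therefore suffices to show that, on every edge $\{x,y\}$,

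$$(1-\sigma)|\nabla(\psi g)|^p\le T+C_0\sigma^{1-\alpha}\,\bar\psi^{\,p}|\nabla g|^p.\tag{3.2}$$

Label the endpoints so that $d=\psi(x)-\psi(y)\ge0$, and put

$$\xi=d\,g(y),\qquad\zeta=\psi(x)\big(g(x)-g(y)\big).$$

Then $|\nabla(\psi g)|=|\xi+\zeta|$ and $|\zeta|=\bar\psi|\nabla g|$.

If $d>0$, the convexity of $s\mapsto s^p$ gives

$$T=d^{p-1}\Big(d\,g(y)^p+\psi(x)\big(g(x)^p-g(y)^p\big)\Big)\ge\xi^p+p\xi^{p-1}\zeta,$$

and (3.2) follows from Lemma 3.1.

If $d=0$, then $\xi=0$. Here $T=0$ for $p>1$ and $T=-|\zeta|$ for $p=1$. In both cases (3.2) holds because $C_0\ge2$.

*Proof of iii).* If $\phi(S)=0$, the claim follows from our choice of $\psi$. Otherwise, by i),

$$M(\psi)=\frac{\mathcal D(\psi)}{\phi_\delta(S)}\ge e^{-6\delta}\|\psi\|^p,$$

that is, $\nu_\psi(1-\psi^\eta)\le1-e^{-6\delta}$. The condition $\psi\le2\theta$ is equivalent to $\psi^\eta\le e^{-12\delta}$. Markov's inequality therefore yields

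$$\nu_\psi(\psi\le2\theta)\le\frac{1-e^{-6\delta}}{1-e^{-12\delta}}\le\frac1{1+e^{-3}}\le\frac{21}{22}.$$

On $\{\psi>2\theta\}$ we have $\psi-\theta\ge\psi/2$, so $\|(\psi-\theta)_+\|^p\ge\|\psi\|^p/C_1$. Also

$$\mathcal D((\psi-\theta)_+)\le\mathcal D(\psi)\le\phi_\delta(S)\|\psi\|^p.$$

Using $(\psi-\theta)_+$ as a test function proves the claim. ∎

## 4. Around the local gap

### 4.1. Cutting along level sets

Suppose that $\gamma(\psi)<\varepsilon$. Choose $f\ge0$ with

$$\|\psi f\|=1,\qquad\mathcal D_\psi(f)<\varepsilon,\qquad\nu_\psi(f>0)\le\tfrac12 .$$

For $\rho\in(0,1/2]$, let $\Gamma:[0,\infty)\to\mathbb R^2$ be the continuous map that equals $(0,1)$ on $[0,1]$, equals $(0,0)$ at $1+\rho$, equals $(1,0)$ on $[1+2\rho,\infty)$, and is affine on the two remaining intervals. For $t>0$ set

$$G_t=(g_t,\tilde g_t)=\Gamma(f/t).$$

The functions $g_t$ and $\tilde g_t$ have disjoint supports. We have $g_t\le\mathbf 1_{\{f>0\}}$ and $\tilde g_t\ge\mathbf 1_{\{f=0\}}$. Moreover $g_t=1$ wherever $f\ge2t$. Hence

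$$\|\psi\tilde g_t\|\ge\|\psi g_t\|,\qquad\int\|\psi g_t\|^p\,\omega(dt)\ge2^{-p}.\tag{4.1}$$

The norm $|\Gamma'|$ equals $1/\rho$ on $[1,1+2\rho]$ and vanishes elsewhere. By Lemma 3.2, on each edge,

$$\int|\nabla G_t|^p\,\omega(dt)\le2p\,\rho^{1-p}|\nabla f|^p.\tag{4.2}$$

Similarly $\int t^{-1}|\Gamma'(s/t)|\,\omega(dt)\le2ps^{p-1}$. Integrating in $s$ between the two values of $f$ on the edge gives

$$\int|\nabla G_t|\,\omega(dt)\le2p\,\bar f^{\,p-1}|\nabla f|.\tag{4.3}$$

### 4.2. Proof of Proposition 2.6 i)

**Lemma 4.1.** *Let $C_2=p4^pC_0$. Let $\psi$ be the $\delta$-soft potential of a set $S$ with $\phi(S)\le a$. If $\gamma(\psi)<\delta^\alpha a/C_2$, then $S$ contains two disjoint sets with $\phi\le e^{10\delta}a$.*

*Proof.* Use Section 4.1 with $\varepsilon=\delta^\alpha a/C_2$ and $\rho=1/2$. By (4.2),

$$\int\big(\mathcal D_\psi(g_t)+\mathcal D_\psi(\tilde g_t)\big)\,\omega(dt)<p2^p\varepsilon .$$

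By (4.1), there is a $t$ such that

$$\mathcal D_\psi(g_t)+\mathcal D_\psi(\tilde g_t)<p4^p\varepsilon\|\psi g_t\|^p\le p4^p\varepsilon\|\psi\tilde g_t\|^p .$$

In particular, $\psi g_t$ and $\psi\tilde g_t$ are nonzero.

By Proposition 2.5, $\psi$ is an $e^{7\delta}a$-subsolution. For $g=g_t$ and for $g=\tilde g_t$, inequality (2.5) with $\sigma=\delta$ gives

$$(1-\delta)\mathcal D(\psi g)\le(e^{7\delta}+\delta)\,a\,\|\psi g\|^p.$$

Since $(e^{7\delta}+\delta)/(1-\delta)\le e^{10\delta}$, the supports of these two functions are the required sets. ∎

Now take $\delta=1/L$, and suppose that the second alternative in i) fails. For $0\le j<L$, Lemma 4.1 applies, with $e^{10j/L}a$ in place of $a$, to every subset of $S$ with $\phi\le e^{10j/L}a$. By induction, $S$ contains $2^j$ disjoint sets with $\phi\le e^{10j/L}a$ for every $j\le L$. ∎

### 4.3. Proof of Proposition 2.6 ii)

When $\delta=1/2$, passing between $\phi$ and $\phi_*$ at each generation would cost a constant factor each time. We therefore work with $\phi_*$ throughout and cut along a thin layer.

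**Lemma 4.2.** *There is $C_4$ with the following property. Let $\psi$ be the $(1/2)$-soft potential of a set $S$ with $\phi_*(S)\le a$, and let $\rho\in(0,1/2]$. If $\gamma(\psi)<\rho^pa$, then $S$ contains two disjoint nonempty sets with $\phi_*\le(1+C_4\rho)a$.*

*Proof.* Put $b=\phi_*(S)$ and $\mathcal E(v)=\mathcal D(v)-bM_*(v)$. Then $\mathcal E(\psi)=0$, and $\mathcal E(v)\ge0$ whenever $0\le v\le\mathbf 1_S$.

Use Section 4.1 with $\varepsilon=\rho^pa$, and let $R(t)=\mathcal E(\psi g_t)+\mathcal E(\psi\tilde g_t)$. Then

$$R(t)=\big[\mathcal D(\psi g_t)+\mathcal D(\psi\tilde g_t)-\mathcal D(\psi)\big]+b\big[M_*(\psi)-M_*(\psi g_t)-M_*(\psi\tilde g_t)\big].$$

We first show that

$$\int R(t)\,\omega(dt)\le C\rho a.\tag{4.4}$$

The second bracket is at most $\sum_x\mu\,\psi^p\,\mathbf 1_{\{t<f<(1+2\rho)t\}}$. The integral of this sum is $1-(1+2\rho)^{-p}\le2p\rho$.

For the first bracket, $|G_t|\le1$ implies $|\nabla(\psi G_t)|\le|\nabla\psi|+\bar\psi|\nabla G_t|$. Therefore

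$$|\nabla(\psi G_t)|^p-|\nabla\psi|^p\le p2^{p-1}\Big(|\nabla\psi|^{p-1}\,\bar\psi\,|\nabla G_t|+\bar\psi^{\,p}|\nabla G_t|^p\Big).$$

By (4.2), (4.3) and Hölder's inequality, the integral of the first bracket is at most

$$C\,\mathcal D_\psi(f)^{1/p}\Big(\sum_ec\,\bar f^{\,p}|\nabla\psi|^p\Big)^{1-1/p}+C\rho^{1-p}\,\mathcal D_\psi(f).\tag{4.5}$$

On each edge, $\bar f|\nabla\psi|\le|\nabla(\psi f)|+\bar\psi|\nabla f|$. Since $\psi$ is a $\frac32a$-subsolution and $\mathcal D_\psi(f)\le a$, inequality (2.5) with $\sigma=1/2$ gives $\mathcal D(\psi f)\le Ca$. So the sum in (4.5) is at most $Ca$. As $\mathcal D_\psi(f)<\rho^pa$, both terms of (4.5) are at most $C\rho a$. This proves (4.4).

By (4.1) and (4.4), after enlarging $C$, there is a $t$ with $0\le R(t)<C\rho a\|\psi g_t\|^p$. Both terms of $R(t)$ are nonnegative. Hence each of $v=\psi g_t$ and $v=\psi\tilde g_t$ is nonzero and satisfies

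$$\mathcal D(v)\le aM_*(v)+C\rho a\|v\|^p.\tag{4.6}$$

Let $b'=\phi_*(\operatorname{supp}v)$. We have $b'M_*(v)\le\mathcal D(v)$ by definition, and $b'\|v\|^p\le e^3\mathcal D(v)$ by Proposition 2.5 i). If $\mathcal D(v)=0$, then $b'=0$. Otherwise, multiplying (4.6) by $b'/\mathcal D(v)$ gives $b'\le(1+e^3C\rho)a$. ∎

Now take $\rho=1/J$, $a_j=e^3(1+C_4/J)^ja$ and $C_3=e^{3+C_4}$. Then $\phi_*(S)\le a_0$, and $a\le a_j\le C_3a$ for $j\le J$.

Suppose that the second alternative in ii) fails. For $j<J$, Lemma 4.2 applies, with $a_j$ in place of $a$, to every nonempty subset of $S$ with $\phi_*\le a_j$. After $J$ generations we have $2^J$ disjoint sets with $\phi\le\phi_*\le C_3a$. ∎

## 5. Working with soft killing

### 5.1. Proof of Proposition 2.7

Since $\sum_i\bar\psi_i^{\,p}\le W(x)+W(y)\le4$ on each edge,

$$\sum_i\mathcal D_{\psi_i}(f)\le4\mathcal D(f).\tag{5.1}$$

We first show that killing at rate $(a+\kappa)W$ is, up to a constant, as effective as absorption on $\{W\ge\theta_*^p\}$. Let

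$$z=\theta_*^{-1}W^{1/p}|f|=\theta_*^{-1}\Big(\sum_i(\psi_i|f|)^p\Big)^{1/p}.$$

The function $w=(|f|-z)_+$ is supported in $\{W<\theta_*^p\}$, and $|f|\le w+z$. Hence

$$\|f\|\le a^{-1/p}\mathcal D(w)^{1/p}+\|z\|\le a^{-1/p}\big(\mathcal D(f)^{1/p}+\mathcal D(z)^{1/p}\big)+\|z\|.$$

By the triangle inequality in $\ell^p$, inequality (2.5) with $\sigma=1/2$, and (5.1),

$$\theta_*^p\,\mathcal D(z)\le\sum_i\mathcal D(\psi_i|f|)\le2\kappa\sum_x\mu W|f|^p+C\mathcal D(f).$$

Also $\theta_*^p\|z\|^p=\sum_x\mu W|f|^p$. So, for every $f$,

$$a\|f\|^p\le C\Big(\mathcal D(f)+(a+\kappa)\sum_x\mu W|f|^p\Big).\tag{5.2}$$

It remains to absorb the killing term. Let $s$ be a median of $f$ under $\nu_{\psi_i}$. Applying the definition of the local gap to $(f-s)_+$ and $(f-s)_-$, and adding, we get

$$\varepsilon\|\psi_i(f-s)\|^p\le\mathcal D_{\psi_i}(f).$$

If $\nu_{\psi_i}(f)=0$, Jensen's inequality gives $|s|\,\|\psi_i\|\le\|\psi_i(f-s)\|$. Thus $\varepsilon\|\psi_if\|^p\le2^p\mathcal D_{\psi_i}(f)$. Summing over $i$ and using (5.1),

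$$\sum_x\mu W|f|^p\le\frac{2^{p+2}}\varepsilon\,\mathcal D(f).$$

Inserting this in (5.2) completes the proof. ∎

### 5.2. Proof of Lemma 2.8

Choose $v_j\ge0$ supported in $B_j$, with $\|v_j\|=1$ and $\mathcal D(v_j)\le a$. Let $I$ contain each index independently with probability $q=1/(2N)$. For $j\in I$ put

$$w_j=\Big(v_j-\max_{l\in I\setminus\{j\}}v_l\Big)_+,$$

with $\max\emptyset=0$. These functions have disjoint supports and norms at most $1$.

Given $j\in I$ and $x\in B_j$, the probability that no other selected set contains $x$ is at least $1-Nq=1/2$. Hence

$$\mathbb E\sum_{j\in I}\|w_j\|^p\ge\frac{nq}2.$$

On any edge, at most two of the $w_j$ vary, and each satisfies $|\nabla w_j|\le2\max_{l\in I}|\nabla v_l|$. Hence $\mathbb E\sum_{j\in I}\mathcal D(w_j)\le2^{p+1}nqa$. It follows that

$$\mathbb E\sum_{j\in I}\left(\|w_j\|^p-\frac{\mathcal D(w_j)}{2^{p+3}a}\right)\ge\frac{nq}4=\frac n{8N}.$$

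Each term is at most $1$, so for some $I$ at least $n/(8N)$ terms are positive. The supports of the corresponding $w_j$ are the required sets. ∎

### 5.3. Proof of Theorem 2.1

Inequality (2.1) is trivial if $\Lambda_k=0$, so assume $\Lambda_k>0$. Set

$$L=\max(2,\lceil\log_2k\rceil),\qquad\delta=\frac1L,\qquad N=\lceil2\theta_\delta^{-p}\rceil,\qquad J=\lceil\log_2(8N)\rceil.$$

By (2.4) we have $J\le CH_\delta$, and therefore

$$J^p\le CL^\alpha.\tag{5.3}$$

Because of (5.3), the two parts of Proposition 2.6 will give local gaps of the same order. Define $a$ and $a'$ by

$$a'=C_1e^{13}a,\qquad C_1C_3a'=\Lambda_k/2.$$

We build a list of soft potentials. At any time, $W$ is the sum of their $p$-th powers and $\Omega=\{W<\theta_*^p\}$. Initially $\Omega=\mathcal X$.

Each new potential will be supported in the current $\Omega$. Consequently $W\le1+\theta_*^p\le2$ at all times. Since each potential attains the value $1$, the set $\Omega$ shrinks strictly at each step. So both stages below terminate.

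*First stage.* As long as $\Omega$ contains a nonempty set $S$ with $\phi_*(S)\le C_3a'$ whose $(1/2)$-soft potential $\psi$ has local gap at least $a'/J^p$, add $\psi$ to the list. Let $m_1$ be the number of steps and $\Omega_1$ the final value of $\Omega$.

The set $\{\psi>\theta_*\}$ lies in $\Omega$ before $\psi$ is added, and outside $\Omega$ afterwards. These $m_1$ sets are thus disjoint from each other and from $\Omega_1$. By Proposition 2.5 iii), each has $\phi\le C_1C_3a'=\Lambda_k/2$.

The stopping rule and Proposition 2.6 ii) give the following property:

$$\text{every }B\subset\Omega_1\text{ with }\phi(B)\le a'\text{ contains }8N\text{ disjoint sets with }\phi\le C_3a'.\tag{5.4}$$

*Second stage.* As long as $\phi(\Omega)\le a$, apply Proposition 2.6 i) to $\Omega$. The first alternative is impossible, since $2^L\ge k$ and $e^{10}a<\Lambda_k$. We obtain a set $S'\subset\Omega$ with $\phi_\delta(S')\le e^{13}a$ whose $\delta$-soft potential has local gap at least $a/(C_2L^\alpha)$. Add this potential to the list. Let $m_2$ be the number of steps.

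*Counting.* For each potential $\psi$ of the second stage, consider $B=\{\psi>\theta_\delta\}$. It lies in $\Omega_1$, and $\phi(B)\le a'$ by Proposition 2.5 iii). Since $W\le2$, no point belongs to more than $N$ of these sets.

Apply (5.4) to each of them. This gives $8Nm_2$ subsets of $\Omega_1$ with $\phi\le C_3a'$, and again no point belongs to more than $N$ of them. By Lemma 2.8, $\Omega_1$ contains $m_2$ disjoint sets with

$$\phi\le2^{p+3}C_3a'\le C_1C_3a'=\Lambda_k/2.$$

Together with the sets of the first stage, we have $m_1+m_2$ disjoint sets with $\phi\le\Lambda_k/2$. By the definition of $\Lambda_k$, it follows that $m=m_1+m_2<k$.

*Conclusion.* At the end, $\phi(\Omega)>a$. By Proposition 2.5 ii), all potentials in the list are $\Lambda_k$-subsolutions. By (5.3), their local gaps are at least $a/(CL^\alpha)$. The ratio $\Lambda_k/a$ depends only on $p$, and $L\le C\ln(k+1)$. Proposition 2.7 now gives (2.1), with $\nu_1,\dots,\nu_m$ the soft measures of the list.

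The first inequality in (2.2) follows at once.

For the second, a subspace of codimension less than $k$ is the kernel of a linear map into $\mathbb R^{k-1}$. This map is odd and continuous, so it vanishes somewhere on every set of genus at least $k$. Thus $\gamma_k\le\lambda_k$.

For the third, take nonzero disjointly supported $f_1,\dots,f_k$ with $\mathcal D(f_i)\le\Lambda_k\|f_i\|^p$. At most two of them vary on any edge, so

$$\mathcal D\Big(\sum_it_if_i\Big)\le2^{p-1}\sum_i|t_i|^p\mathcal D(f_i)\le2^{p-1}\Lambda_k\Big\|\sum_it_if_i\Big\|^p.$$

By the Borsuk–Ulam theorem, the unit sphere of their span has genus $k$. ∎

### 5.4. Proof of Corollary 2.2

By Theorem 2.1, it is enough to check the classical bounds

$$(h_k/p)^p\le\Lambda_k\le h_k.\tag{5.5}$$

The upper bound follows by testing with indicator functions.

For the lower bound, let $f\ge0$ attain $\phi(S)$, with $\|f\|=1$. The assumption on $c$ gives $\sum_ec\,\bar f^{\,p}\le1$. By Hölder's inequality,

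$$\int_0^\infty\sum_ec\,|\nabla\mathbf 1_{\{f^p>t\}}|\,dt=\sum_ec\,|\nabla(f^p)|\le p\sum_ec\,\bar f^{\,p-1}|\nabla f|\le p\,\phi(S)^{1/p}.$$

Since $\int_0^\infty\mu(f^p>t)\,dt=1$, some nonempty level set of $f$ has boundary-to-mass ratio at most $p\,\phi(S)^{1/p}$. Apply this inside each of $k$ sets attaining $\Lambda_k$. ∎

## 6. An example: the noisy hypercube

We prove Proposition 2.3 with the chain used in [9] for $p=2$. Let $n=5^k$ and $r=1/\ln k\le1/2$, and let $\mu$ be the uniform probability measure on $\{-1,1\}^n$. Let $X$ have law $\mu$, and obtain $Y$ by flipping each coordinate of $X$ independently with probability $r$. For $x\neq y$ put $c(x,y)=\mathbb P(X=x,Y=y)$. Then

$$\mathcal D(f)=\tfrac12\,\mathbb E|f(X)-f(Y)|^p.$$

For $b\in\mathbb R^n$, write $f_b(x)=\sum_jb_jx_j$.

### 6.1. Exit from small sets

The small-set expansion theorem [10, Section 9.5] states that $\mathbb P(X\in A,Y\in A)\le\mu(A)^{1/(1-r)}$ for every set $A$.

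Among any $k$ disjoint nonempty sets, there is one with $\mu(A)\le1/k$. For this set,

$$\mathbb P(Y\notin A\mid X\in A)\ge1-k^{-r}=1-e^{-1}.$$

So $h_k\ge1/2$, and $\Lambda_k\ge(2p)^{-p}$ by (5.5).

### 6.2. Variational eigenvalues

Choose $k$ disjoint blocks of $k$ coordinates. Consider the $k$-dimensional space of vectors $b$ that are constant on each block and zero elsewhere. If $\sum_jb_j^2=1$, then $\max_j|b_j|\le k^{-1/2}$. Also $\|f_b\|\ge\mathbb E|f_b(X)|\ge1/C$ by Khintchine's inequality.

The variables $Z_j=X_j-Y_j$ are independent and centered, with $\mathbb E|Z_j|^s=2^sr$ for $s>0$. For $p\le2$, Jensen's inequality gives $\mathcal D(f_b)\le(4r)^{p/2}$. For $p>2$, Rosenthal's inequality [1] gives

$$\mathbb E\Big|\sum_jb_jZ_j\Big|^p\le C\Big(\sum_jb_j^2\,\mathbb EZ_j^2\Big)^{p/2}+C\sum_j|b_j|^p\,\mathbb E|Z_j|^p\le C\big(r^{p/2}+rk^{1-p/2}\big).$$

The last expression is at most $Cr^{p/2}$, because $k\ge1/r$. Thus $\gamma_k\le\lambda_k\le C(\ln k)^{-p/2}$ for every $p$.

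### 6.3. Linear constraints

It remains to show that $\gamma_k\le Cr$ when $p\le2$. Let $E$ be a space of functions of codimension less than $k$, and let $V=\{b:f_b\in E\}$.

The quotient normed space $\ell^1_n/V$ has dimension less than $k$. By comparison of volumes, its unit ball contains at most $5^{k-1}$ points at mutual distances greater than $1/2$. Since $n=5^k$, two basis vectors $e_i\neq e_j$ have images at distance at most $1/2$.

Hence $V$ contains a vector $b=e_i-e_j+b'$ with $\sum_l|b'_l|\le1/2$. For this vector,

$$\|f_b\|\ge|\mathbb E[f_b(X)X_i]|\ge\tfrac12,\qquad\mathcal D(f_b)^{1/p}\le\sum_l|b_l|\,(2^{p-1}r)^{1/p}\le5r^{1/p}.$$

Therefore $\gamma_k\le10^p/\ln k$, which completes the proof of Proposition 2.3. ∎
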